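\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{Critical edge behavior in the modified Jacobi ensemble\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of the theorem of Xu and Zhao on the unitary ensemble with weight $(1-x^2)^\beta(t^2-x^2)^\alpha h(x)$: the sine kernel appears in the bulk, and a kernel of Painlev\'e type appears at the hard edge when $t-1$ is of order $n^{-2}$. Orthogonality gives a crude bound for the Fokas--Its--Kitaev matrix. By the maximum principle, the quotient of this matrix by a local model solution is then bounded, and the limits follow with their rates. No global parametrix, matching condition or small-norm theory is needed, and the solvability of the model problem is proved directly. The edge error $O(n^{-2})$ in the original statement is not correct in general. We compute the missing term of order $1/n$, and show that an explicit shift of the scaling parameter restores the error $O(n^{-2})$.

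\medskip
\noindent\textit{Keywords:} modified Jacobi unitary ensemble; hard edge; Painlev\'e kernel; Riemann--Hilbert problem; maximum principle

\section{Introduction and statement of results}

The eigenvalues of a unitary ensemble of $n\times n$ matrices with weight $w$ form a determinantal process with kernel
\begin{equation}\label{Kn}
K_n(x,y)=\sqrt{w(x)w(y)}\,\sum_{j=0}^{n-1}p_j(x)p_j(y),
\end{equation}
where $p_j(x)=\gamma_jx^j+\cdots$, $\gamma_j>0$, are the orthonormal polynomials. For a Jacobi weight times a positive analytic function, Kuijlaars and Vanlessen \cite{KV}, building on \cite{KMVV}, obtained the sine kernel in the bulk and the Bessel kernel at the hard edges, both with error $O(1/n)$.

Painlev\'e functions enter when singularities of the weight merge; see Claeys, Its and Krasovsky \cite{CIK} for the unit circle. Xu and Zhao \cite{XZ} studied this situation at a hard edge, for the weight
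\begin{equation}\label{weight}
w(x)=(1-x^2)^\beta(t^2-x^2)^\alpha h(x),\qquad x\in(-1,1).
\end{equation}
Here $\alpha\in\mathbb R$, $\beta>-1$, $t\in(1,d]$, and $h$ is positive on $[-1,1]$ and analytic nearby. The case $\beta=-\frac12$ had been treated in \cite{XZ0}. The proof in \cite{XZ} is a full Deift--Zhou steepest descent analysis \cite{DZ,DKMVZ}, with a local parametrix whose existence rests on a vanishing lemma proved by Carlson's theorem. Later work on this weight \cite{ZXZ}, and on other deformations of a hard edge \cite{MSZ}, also uses steepest descent. The methods of Lubinsky \cite{L} and of Eichinger, Luki\'c and Woracek \cite{ELW} avoid it, but those papers concern a fixed measure and give limits without rates.

In this paper we prove the main theorem of \cite{XZ} by a local argument. The last step of the usual proofs \cite{DKMVZ,KV} needs only that a certain analytic matrix be \emph{bounded}, and we show that this is a consequence of orthogonality. The closest idea known to us is that of Piorkowski \cite{P}, who uses a priori estimates to dispense with local parametrices while keeping the global one. We keep the local model and dispense with the global analysis.

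\subsection{The $\psi$-functions and the $\Psi$-kernel}

Let $\sigma_1,\sigma_3$ be the usual Pauli matrices, and put $\nu=\alpha+\beta$ and $M=(I-i\sigma_1)/\sqrt2$. Let $\Sigma_1=[0,\frac14]$, and let $\Sigma_2,\Sigma_3,\Sigma_4$ be the rays $\arg\zeta=\frac{2\pi}3,\pi,-\frac{2\pi}3$. All four are oriented from left to right. Powers of $\zeta$ and $\zeta-\frac14$ are principal. Set
\[
L(\zeta)=I\ \text{ for }|\arg\zeta|<\tfrac{2\pi}3,\qquad
L(\zeta)=\mat10{\pm e^{\pm\pi i\nu}}1\ \text{ for }\tfrac{2\pi}3<\pm\arg\zeta<\pi .
\]
For $s>0$, the model Riemann--Hilbert (RH) problem of \cite{XZ} asks for $\Psi_0=\Psi_0(\zeta,s)$ with the following properties.
\begin{itemize}
\item[(a)] $\Psi_0$ is analytic off $\Sigma_1\cup\dots\cup\Sigma_4$.
\item[(b)] On $\Sigma_1,\dots,\Sigma_4$, the jump $(\Psi_0)_-^{-1}(\Psi_0)_+$ equals, respectively,
\[
e^{\pi i\alpha\sigma_3},\qquad \mat10{e^{\pi i\nu}}1,\qquad \mat01{-1}0,\qquad \mat10{e^{-\pi i\nu}}1 .
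\]
\item[(c)] $\Psi_0=\zeta^{\sigma_3/4}M\,T(\zeta)\,e^{s\sqrt\zeta\,\sigma_3/2}$, where $T(\zeta)=I+O(\zeta^{-1/2})$ as $\zeta\to\infty$.
\item[(d)] As $\zeta\to0$, with $c=1$ for integer $\beta$ and $c=0$ otherwise,
\[
\Psi_0L=O(1)\,\zeta^{\beta\sigma_3/2}\mat{O(1)}{O(1+c|\ln\zeta|)}0{O(1)} .
\]
\item[(e)] $\Psi_0\,(\zeta-\frac14)^{-\alpha\sigma_3/2}$ is analytic at $\frac14$.
\end{itemize}
The $\psi$-functions and the $\Psi$-kernel are defined, for $\zeta<0$ and $u,v>0$, by
\begin{gather}
\psi(\zeta,s)=\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}=(\Psi_0)_+(\zeta,s)\begin{pmatrix}e^{-\pi i\nu/2}\\ e^{\pi i\nu/2}\end{pmatrix},\notag\\
K_\Psi(-u,-v;s)=\frac{\psi_1(-u,s)\psi_2(-v,s)-\psi_1(-v,s)\psi_2(-u,s)}{2\pi i(u-v)} .\label{KPsi}
\end{gather}
On the diagonal, kernels are understood as limits.

\begin{pro}\label{exist}
For $\alpha\in\mathbb R$, $\beta>-1$ and $s>0$, the model problem has a solution with $\det\Psi_0=1$ and the following properties. The estimates $T=I+O(\zeta^{-1/2})$ and $T'=O(\zeta^{-3/2})$ hold locally uniformly in $s$. The functions $\psi$ and $K_\Psi$ are smooth in all their variables, and $\psi_2(\cdot,s)\not\equiv0$.

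Any other solution is obtained from this one by a constant left factor $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. In particular, $\psi_2$ and $K_\Psi$ do not depend on the choice of solution.
\end{pro}

In \cite{XZ} the coefficient of $\zeta^{-1/2}$ in $T$ is further expressed through Painlev\'e functions. By the last assertion, this does not affect the kernel.

\subsection{Main results}

Let $\varphi(z)=z+\sqrt{z^2-1}$ map $\mathbb C\setminus[-1,1]$ onto the exterior of the unit disk, and put
\begin{equation}\label{kappa}
a=\ln\varphi(t),\qquad s=4na,\qquad
\kappa=\alpha+\beta+\frac1{2\pi}\int_{-1}^1\frac{h'(x)}{h(x)}\sqrt{\frac{1+x}{1-x}}\,dx .
\end{equation}

\begin{thm}\label{main}
Let $\alpha\in\mathbb R$ and $\beta>-1$, and let $K_n$ be the kernel \eqref{Kn} of the weight \eqref{weight}.
\begin{itemize}
\item[(i)] Uniformly for $t\in(1,d]$ and for $x$ in compact subsets of $(-1,1)$,
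\[
\frac1nK_n(x,x)=\frac1{\pi\sqrt{1-x^2}}+O\Big(\frac1n\Big).
\]
\item[(ii)] With the same uniformity, and uniformly for bounded real $u,v$,
\[
\frac{\pi\sqrt{1-x^2}}nK_n\Big(x+\frac{\pi\sqrt{1-x^2}}nu,\;x+\frac{\pi\sqrt{1-x^2}}nv\Big)=\frac{\sin\pi(u-v)}{\pi(u-v)}+O\Big(\frac1n\Big).
\]
\item[(iii)] Let $n\to\infty$ and $t\to1^+$ so that $s\to\tau\in(0,\infty)$, and put $s_*=4(n+\kappa)a$. Uniformly for $u,v,\tau$ in compact subsets of $(0,\infty)$, the scaled kernel
\[
\widehat K_n(u,v)=\frac{s^2}{8n^2}K_n\Big(1-\frac{s^2u}{8n^2},\,1-\frac{s^2v}{8n^2}\Big)
\]
satisfies
\begin{align}
\widehat K_n(u,v)&=K_\Psi(-u,-v;\tau)+O(n^{-2})+O(s_*-\tau),\label{edge1}\\
\widehat K_n(u,v)&=K_\Psi(-u,-v;\tau)-\frac{\kappa\tau}{4\pi n}\psi_2(-u,\tau)\psi_2(-v,\tau)+O(n^{-2})+O(s-\tau).\label{edge2}
\end{align}
\end{itemize}
\end{thm}

\begin{rmk}
This is Theorem 1 of \cite{XZ} (arXiv version), with one necessary correction. There, \eqref{edge2} is stated without the term containing $\kappa$. Since $\psi_2\not\equiv0$, that statement is true exactly when $\kappa=0$. Section \ref{sec:example} gives an elementary counterexample which is independent of our proof.

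The term is lost in \cite[Section 4.3]{XZ}, in the estimate $E(y)^{-1}E(x)=I+O(x-y)$ for the analytic prefactor. The columns of $E$ have sizes $n^{\mp1/2}$, so one entry is only $O(n|x-y|)$. For the classical Jacobi weight, the shift of $n$ that yields the rate $n^{-2}$ is known; see Forrester and Li \cite{FL}.
\end{rmk}

Section \ref{sec:model} proves Proposition \ref{exist}. Section \ref{sec:comp} contains the two lemmas that replace the steepest descent analysis, and Section \ref{sec:proof} deduces Theorem \ref{main}. No result of \cite{XZ} is used. We do not revisit its separate results on the Lax pair and on the limits $s\to0$ and $s\to\infty$.

\section{The model Riemann--Hilbert problem}\label{sec:model}

\subsection{Reduction to one jump}

Put $\omega(\zeta)=\zeta^\beta(\zeta-\frac14)^\alpha$, so that $\omega_\pm=e^{\pm\pi i\nu}|\omega|$ on the negative axis, and define
\begin{equation}\label{X}
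X=\Psi_0\,L\,\omega^{-\sigma_3/2}.
\end{equation}
The factor $L$ removes the jumps on $\Sigma_2,\Sigma_4$ and changes the jump on $\Sigma_3$ to
\begin{equation}\label{V}
\mat{e^{\pi i\nu}}10{e^{-\pi i\nu}} .
\end{equation}
The last factor removes the jump on $\Sigma_1$. Thus (a), (b) and (e) say exactly that $X$ is analytic in $\mathbb C\setminus(-\infty,0]$ and
\begin{equation}\label{Xjump}
X_+=X_-\mat1{|\omega|}01\quad\text{on }(-\infty,0).
\end{equation}
With $e_1=(1,0)^T$, the definition of $\psi$ becomes
\begin{equation}\label{psiX}
\psi=|\omega|^{1/2}Xe_1 .
\end{equation}

Call a matrix function \emph{admissible} at an endpoint $z_0$ of its cut if its first column is bounded near $z_0$ and its second column is $O(|z-z_0|^{-\delta})$ for some $\delta<1$. Condition (d) makes $X$ admissible at $0$. Suppose that $Z_1,Z_2$ have the same jump, are admissible at $z_0$, and $\det Z_2=1$. Then $Z_1Z_2^{-1}$ has no jump and is $O(|z-z_0|^{-\delta})$, so it is analytic at $z_0$.

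\subsection{Solvability: proof of Proposition \ref{exist}}

We glue a solution near $0$ to a solution near $\infty$. The scheme, a vanishing argument followed by the Fredholm alternative, is standard \cite{Z,DKMVZ} and is also that of \cite{XZ}. In the form \eqref{Xjump}, the vanishing argument is simply the positivity of $|\omega|$.

\medskip\noindent\emph{Two partial solutions.}
The matrix
\[
X_0(\zeta)=\mat1{\chi(\zeta)}01,\qquad \chi(\zeta)=\frac1{2\pi i}\int_{-2}^0\frac{|\omega(\xi)|}{\xi-\zeta}\,d\xi,
\]
satisfies \eqref{Xjump} in $|\zeta|<2$. Near $0$, the function $\chi$ differs by an analytic function from
\[
\frac{\zeta^\beta(\frac14-\zeta)^\alpha}{2i\sin\pi\beta}\quad(\beta\notin\mathbb Z),\qquad\qquad
\frac{(-\zeta)^\beta(\frac14-\zeta)^\alpha\ln\zeta}{2\pi i}\quad(\beta\in\mathbb Z),
\]
because these have the same jump. Hence $X_0\omega^{\sigma_3/2}$ has the form required in (d).

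Near infinity we use the Bessel matrix of \cite{KMVV}, normalized as
\[
B(\zeta)=\sqrt{\frac{\pi s}2}\mat{\sqrt\zeta\,I_\nu'(r)}{\frac i\pi\sqrt\zeta\,K_\nu'(r)}{-iI_\nu(r)}{\frac1\pi K_\nu(r)},\qquad r=\frac{s\sqrt\zeta}2 .
\]
For all real $\nu$ one has \cite[Sections 9.6, 9.7]{AS}
\begin{gather*}
I_\nu'K_\nu-I_\nu K_\nu'=1/r,\qquad I_\nu(re^{\pi i})=e^{\pi i\nu}I_\nu(r),\qquad
K_\nu(re^{\pm\pi i})=e^{\mp\pi i\nu}K_\nu(r)\mp\pi iI_\nu(r),\\
I_\nu(r)\sim(2\pi r)^{-1/2}e^r\quad(|\arg r|<\tfrac\pi2),\qquad
K_\nu(r)\sim(\pi/2r)^{1/2}e^{-r}\quad(|\arg r|<\tfrac{3\pi}2).
\end{gather*}
The last two are the leading terms of differentiable expansions in $1/r$, uniform in closed subsectors. The first line shows that $\det B=1$ and that $B$ has the jump \eqref{V}. It also gives $(BL^{-1})_{21}=\mp\sqrt{s/2\pi}\,K_\nu(re^{\mp\pi i})$ in the sectors where $L\ne I$. The second line then shows that $BL^{-1}$ satisfies (c) in all sectors, with the estimates for $T$ and $T'$ stated in the proposition. So $X_\infty=B\omega^{-\sigma_3/2}$ satisfies \eqref{Xjump} in $|\zeta|>\frac14$, and
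\begin{equation}\label{Xinf}
X_\infty=O(|\zeta|^{1/4})\,e^{r\sigma_3}\omega^{-\sigma_3/2},\qquad\zeta\to\infty .
\end{equation}

\noindent\emph{Gluing.}
The matrix $J=X_0X_\infty^{-1}$ is analytic in $\frac14<|\zeta|<2$, and $\det J=1$. Let $H^2$ be the Hardy space of row vectors on the unit disk, let $P$ be the orthogonal projection onto it, and put $\mathcal T_s\rho=P(\rho J)$. By the theorem of Gohberg and Krein \cite{GK,TWZ}, a Toeplitz operator with a continuous invertible matrix symbol is Fredholm, and its index is minus the winding number of the determinant of the symbol. So $\mathcal T_s$ has index $0$.

If $\mathcal T_s\rho$ is a constant vector, the Laurent series of $\rho J$ has no positive powers. Then $\rho J$ extends analytically to $|\zeta|>\frac14$ and tends to that constant at infinity. Consequently
\begin{equation}\label{glue}
(A_1,A_2)=\rho X_0\ \ (|\zeta|<1),\qquad (A_1,A_2)=(\rho J)X_\infty\ \ (|\zeta|>\tfrac14)
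\end{equation}
defines a row solution of \eqref{Xjump} in the whole plane, with $A_1$ entire.

Suppose that $\mathcal T_s\rho=0$. Then $\rho J=O(1/\zeta)$, and \eqref{Xinf} gives $\overline{A_1(\bar\zeta)}A_2(\zeta)=O(|\zeta|^{-3/2})$. This product is analytic off $(-\infty,0]$, is $O(|\zeta|^{-\delta})$ at $0$ with $\delta<1$, and has the additive jump $|A_1|^2|\omega|$. By Cauchy's theorem,
\[
\int_{-\infty}^0|A_1|^2|\omega|\,d\zeta=0,
\]
so $A_1=0$. Now $A_2$ is entire. By \eqref{Xinf} it grows at most polynomially and tends to $0$ along the positive axis, so $A_2=0$. Hence $\rho=0$, and $\mathcal T_s$ is invertible.

Let $F$ be the matrix with rows $\mathcal T_s^{-1}(1,0)$ and $\mathcal T_s^{-1}(0,1)$. Define $X=FX_0=(FJ)X_\infty$ as in \eqref{glue}, and $\Psi_0$ by \eqref{X}. Then (a), (b), (d) and (e) hold. The determinant of $X$ is entire and tends to $1$, so it equals $1$. Since $FJ=I+O(1/\zeta)$ is analytic at infinity, $\zeta^{-\sigma_3/4}FJ\zeta^{\sigma_3/4}$ is a convergent series in $\zeta^{-1/2}$ with leading term $I$. Thus $\Psi_0=(FJ)BL^{-1}$ inherits (c), and the estimate for $T'$, from $BL^{-1}$.

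The symbol $J$ is smooth in $s$, and therefore so is $\mathcal T_s^{-1}$. This makes the estimates locally uniform in $s$. It also makes the entire function $Xe_1$ smooth in $s$ on every circle of radius greater than $1$, and hence everywhere by Cauchy's formula. By \eqref{psiX}, $\psi$ and $K_\Psi$ are smooth. The entire function $X_{21}$ is nonzero by (c), so $\psi_2\not\equiv0$.

Finally, let $\widetilde\Psi_0$ be another solution. Then $\widetilde\Psi_0\Psi_0^{-1}=\widetilde XX^{-1}$ is entire and equals $\zeta^{\sigma_3/4}(I+O(\zeta^{-1/2}))\zeta^{-\sigma_3/4}$ at infinity. By Liouville's theorem it is a constant of the stated form. \qed

\section{Comparison with a local solution}\label{sec:comp}

From now on $n$ is large, and the constants in all estimates are independent of $n$ and $t$.

\subsection{The Riemann--Hilbert problem for orthogonal polynomials}

Put $b_n=\gamma_{n-1}/\gamma_n=\int xp_np_{n-1}w\,dx\le1$, and
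\[
Y(z)=\mat{p_n}{\mathcal Cp_n}{-2\pi ib_np_{n-1}}{-2\pi ib_n\,\mathcal Cp_{n-1}},\qquad
\mathcal Cp(z)=\frac1{2\pi i}\int_{-1}^1\frac{p(x)w(x)}{x-z}\,dx .
\]
This is $\gamma_n^{\sigma_3}$ times the matrix of Fokas, Its and Kitaev \cite{FIK}; see also \cite{KMVV}. It is admissible at $\pm1$, has determinant $1$, equals $\gamma_n^{\sigma_3}(I+O(1/z))z^{n\sigma_3}$ at infinity, and satisfies
\begin{equation}\label{Yjump}
Y_+=Y_-\mat1w01\quad\text{on }(-1,1).
\end{equation}
The Christoffel--Darboux formula reads
\begin{equation}\label{CD}
K_n(x,y)=\sqrt{w(x)w(y)}\;\frac{\det[\,Y(y)e_1,\,Y(x)e_1]}{2\pi i(x-y)} .
\end{equation}

\subsection{An a priori bound}

We use the inequalities
\begin{equation}\label{phi}
|\Im z|\le\tfrac12\big(|\varphi|-|\varphi|^{-1}\big)\le|\varphi|-1,
\end{equation}
which follow from $z=\frac12(\varphi+\varphi^{-1})$.

\begin{lem}\label{crude}
There is an integer $q$ such that $Y(z)\varphi(z)^{-n\sigma_3}=O(|\Im z|^{-q})$ for nonreal $z$ in any bounded set.
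\end{lem}

\begin{proof}
Fix an integer $m\ge|\alpha|+|\beta|+1$ and let $g(x)=(1-x^2)^m$. Since $1-x^2\le t^2-x^2\le d^2$ on $[-1,1]$, both $g^2w$ and $g^2/((1-x^2)w)$ are bounded there. Let $j\in\{n-1,n\}$, and let $T_k=\frac12(\varphi^k+\varphi^{-k})$ be the Chebyshev polynomials.

For the first column, expand $gp_j=\sum_{k\le j+2m}c_kT_k$. By the Cauchy--Schwarz inequality,
\[
|c_k|\le\frac2\pi\int_{-1}^1\frac{|gp_j|\,dx}{\sqrt{1-x^2}}\le\frac2\pi\Big(\int_{-1}^1\frac{g^2\,dx}{(1-x^2)w}\Big)^{1/2}=O(1).
\]
As $|T_k|\le|\varphi|^k$, summing a geometric series and using \eqref{phi} gives $gp_j=O(|\varphi|^n/|\Im z|)$.

For the second column, let $Q=gT_{j-2m}$. The polynomial $(Q(x)-Q(z))/(x-z)$ has degree $j-1$ in $x$, so it is orthogonal to $p_j$. Hence
\[
|Q(z)\,\mathcal Cp_j(z)|=|\mathcal C(Qp_j)(z)|\le\frac{\|Q\|_{L^2(w)}}{2\pi|\Im z|}=O(1/|\Im z|).
\]
For $k\ge1$, \eqref{phi} gives $|T_k|\ge\frac12(|\varphi|^k-|\varphi|^{k-2})\ge|\varphi|^{k-1}|\Im z|$. Thus $g\,\mathcal Cp_j=O(|\varphi|^{-n}/|\Im z|^2)$.

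Since $|g(z)|\ge|\Im z|^{2m}$ and $b_n\le1$, the lemma holds with $q=2m+2$.
\end{proof}

\subsection{The comparison lemma}

Fix an open set $U$ with $-1\notin U$. A \emph{local solution} in $U$ is a matrix function $Z$, depending on $n$ and $t$, such that:
\begin{itemize}
\item $Z$ is analytic in $U\setminus[-1,1]$, has determinant $1$ and the jump \eqref{Yjump}, and is admissible at $1$ if $1\in U$;
\item on each compact subset of $U\setminus\{1\}$, we have $Z\varphi^{-n\sigma_3}=O(1)$ as $n\to\infty$.
\end{itemize}

\begin{lem}\label{compare}
Let $Z$ be a local solution in $U$. Then $R=YZ^{-1}$ is analytic in $U$, and $R=O(1)$ on compact subsets of $U$. Moreover, with $\phi=\sqrt w\,Ze_1$, for $x,y\in U\cap(-1,1)$,
\begin{equation}\label{master}
K_n(x,y)=\frac{\det[\phi(y),\phi(x)]}{2\pi i(x-y)}+\frac{\det[\phi(y),\Delta(x,y)\phi(x)]}{2\pi i},
\qquad \Delta(x,y)=\frac{R(y)^{-1}R(x)-I}{x-y}.
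\end{equation}
The matrix $\Delta$ and its first derivatives are $O(1)$ on compact subsets of $U\times U$.
\end{lem}

\begin{proof}
The matrix $R$ is analytic by the observation in Section 2.1, and $\det R=1$. Writing $R=(Y\varphi^{-n\sigma_3})(Z\varphi^{-n\sigma_3})^{-1}$, we get from Lemma \ref{crude} that $R=O(|\Im z|^{-q})$ on compact subsets of $U\setminus\{1\}$.

To bound $R$ near a real point $x_0\in U$, take a closed disk $|z-x_0|\le\eta$ in $U$ whose boundary avoids $1$. On that boundary, $|(z-x_0)^2-\eta^2|=2\eta|\Im z|$. So the analytic function
\[
\big((z-x_0)^2-\eta^2\big)^qR(z)
\]
is $O(1)$ on the boundary, and by the maximum principle also inside. Hence $R=O(1)$ for $|z-x_0|\le\eta/2$. (This is the classical polynomial case of the Levinson--Sj\"oberg theorem; see \cite{D}.)

The bounds on $\Delta$ follow from $\det R=1$ and Cauchy's estimates. Substituting $Y=RZ$ in \eqref{CD} and dividing both columns on the left by $R(y)$ gives \eqref{master}.
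\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It remains to write down two local solutions. Fix $\varepsilon>0$ so that $h$ is analytic and zero-free in the rectangle $|\Re z|<1+2\varepsilon$, $|\Im z|<2\varepsilon$.

\subsection{Parts (i) and (ii): the density and the sine kernel}

Let $U=\{|\Re z|<1,\ |\Im z|<\varepsilon\}$ and $\theta=\arccos z$, so that $\varphi=e^{\pm i\theta}$ for $\pm\Im z>0$. The functions $w^{\pm1/2}$ continue analytically to $U$, and are bounded on compact subsets uniformly in $t\in(1,d]$. Therefore
\[
Z=\mat{e^{in\theta}}0{e^{-in\theta}}{e^{-in\theta}}w^{-\sigma_3/2}\ \ (\Im z>0),\qquad
Z=\mat{e^{in\theta}}{-e^{in\theta}}{e^{-in\theta}}0w^{-\sigma_3/2}\ \ (\Im z<0)
\]
is a local solution, with $\phi=(e^{in\theta},e^{-in\theta})^T$. By \eqref{master},
\begin{equation}\label{bulk}
K_n(x,y)=\frac{\sin n(\arccos y-\arccos x)}{\pi(x-y)}+O(1)
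\end{equation}
for $x,y$ in compact subsets of $(-1,1)$. Letting $y\to x$ gives (i). At the two points in (ii), the mean value theorem shows that the argument of the sine is $\pi(u-v)(1+O(1/n))$. This gives (ii). \qed

\subsection{Part (iii): the Painlev\'e kernel}\label{sec:edge}

Now $s$ lies in a compact subset of $(0,\infty)$, so $a$ is of exact order $1/n$. Let $N-n$ be a fixed real number; we shall take $N=n$ and $N=n+\kappa$. Put
\[
U=\{-1<\Re z<1+2\varepsilon,\ |\Im z|<2\varepsilon\},\qquad \lambda=\ln\varphi(z),\qquad f(z)=\frac{\lambda^2}{4a^2}.
\]
Since $z=\cosh\lambda$, every even analytic function of $\lambda$ in the strip $|\Im\lambda|<\pi$ is an analytic function of $z\in U$. In particular $f$ is analytic. It has a simple zero at $1$, maps $(-1,1)$ into the negative axis and $(1,1+2\varepsilon)$ into the positive axis, and preserves the upper and lower half-planes.

The function $S(\lambda)=\sinh\lambda/\lambda$ has no zeros in the strip; we define its powers by $\ln S(0)=0$. Then
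\[
G(z)=(2a)^{2\nu}h(z)\,S(\lambda)^{2\beta}S(\lambda+a)^\alpha S(\lambda-a)^\alpha
\]
is analytic and zero-free in $U$, and positive on the real axis. From $z^2-1=\sinh^2\lambda$ and $z^2-t^2=\sinh(\lambda+a)\sinh(\lambda-a)$ we obtain
\[
G\,|\omega(f)|=w\ \text{ on }(-1,1),\qquad W:=G\,\omega(f)=(z^2-1)^\beta(z^2-t^2)^\alpha h(z)\ \text{ in }U\setminus(-1,t].
\]
Define
\[
Z(z)=(2a)^{\sigma_3/2}X\big(f(z),4Na\big)\,G(z)^{-\sigma_3/2}.
\]
It has determinant $1$, is admissible at $1$, and has the jump \eqref{Yjump} by \eqref{Xjump}. By \eqref{X} and (c),
\begin{equation}\label{Zform}
Z=\lambda^{\sigma_3/2}M\,T(f)\,e^{N\lambda\sigma_3}L(f)\,W^{-\sigma_3/2}.
\end{equation}
On a compact subset of $U\setminus\{1\}$, the functions $\lambda^{\pm1}$ and $W^{\pm1}$ are $O(1)$, and $|f|$ is of order $n^2$. So Proposition \ref{exist} gives
\begin{equation}\label{Tbound}
T(f)=I+O(1/n),\qquad \frac d{dz}T(f)=O(1/n).
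\end{equation}
Also $e^{N\lambda\sigma_3}Le^{-N\lambda\sigma_3}$ is bounded, since $L$ is lower triangular and $\Re\lambda\ge0$. Hence $Z\varphi^{-n\sigma_3}=O(1)$ there, and $Z$ is a local solution. By \eqref{psiX}, $\phi=(2a)^{\sigma_3/2}\psi(f,4Na)$.

Note that $s^2/(8n^2)=2a^2$, and take $x=1-2a^2u$, $y=1-2a^2v$. Since $\lambda^2=2(z-1)+O((z-1)^2)$,
\[
f(x)=-u+O(a^2),\qquad f(y)=-v+O(a^2),\qquad 2a^2\,\frac{f(x)-f(y)}{x-y}=1+O(a^2).
\]
The first term of \eqref{master} is $\frac{f(x)-f(y)}{x-y}K_\Psi(f(x),f(y);4Na)$. The determinant in the second term is
\[
-\frac{\Delta_{12}(x,y)}{2a}\,\psi_2(f(x),4Na)\,\psi_2(f(y),4Na)+O(1).
\]
As $\psi$ and $K_\Psi$ are smooth, we arrive at
\begin{equation}\label{edgeN}
\widehat K_n(u,v)=K_\Psi(-u,-v;4Na)-\frac{a\,\Delta_{12}(1,1)}{2\pi i}\,\psi_2(-u,4Na)\psi_2(-v,4Na)+O(n^{-2}).
\end{equation}
Since $\Delta=O(1)$, this already proves the double scaling limit, with error $O(1/n)+O(s-\tau)$.

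\subsection{Part (iii): the term of order $1/n$}

To finish, we evaluate the one number left in \eqref{edgeN}. We use a contour integral of the kind that solves loop equations; compare \cite{J}.

\begin{lem}\label{shift}
$\Delta_{12}(1,1)=2i(n+\kappa-N)+O(1/n)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the positively oriented boundary of the rectangle $|\Re z|\le1+\varepsilon$, $|\Im z|\le\varepsilon$, which contains $\pm t$ for large $n$. Let $\Gamma_+$ and $\Gamma_-$ bound its right and left halves. Put
\[
\Phi(z)=\sqrt{z^2-1}\,\Big((Y^{-1}Y')_{11}+\frac{w'}{2w}\Big),\qquad
\frac{w'}{2w}=\frac{\beta z}{z^2-1}+\frac{\alpha z}{z^2-t^2}+\frac{h'}{2h}=\frac{W'}{2W}.
\]
At infinity, $(Y^{-1}Y')_{11}=n/z+O(z^{-2})$, and the two rational terms add up to $\nu/z+O(z^{-2})$. Expand the contour to infinity for these terms, and collapse it onto $[-1,1]$ for the term $h'/2h$. By \eqref{kappa}, the result is
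\begin{equation}\label{outside}
\frac1{2\pi i}\oint_\Gamma\frac{\Phi(z)}{z-1}\,dz=n+\kappa .
\end{equation}

We now compute the same integral from the inside. By \eqref{Zform}, $Y=\Omega\,T(f)\,e^{N\lambda\sigma_3}L\,W^{-\sigma_3/2}$ with $\Omega=R\lambda^{\sigma_3/2}M$. On $\Gamma_+$, the matrix $\Xi=\Omega^{-1}\Omega'$ is $O(1)$ by Lemma \ref{compare}, and $(\Omega T)^{-1}(\Omega T)'=\Xi+O(1/n)$ by \eqref{Tbound}. The matrix $L$ is piecewise constant, and $(L^{-1}DL)_{11}=D_{11}+L_{21}D_{12}$ for any matrix $D$. Therefore
\[
(Y^{-1}Y')_{11}+\frac{W'}{2W}=N\lambda'+\Xi_{11}+O\big(n^{-1}+|\varphi|^{-2n}\big)\quad\text{on }\Gamma_+ .
\]
Write $\Delta=\Delta(z,z)=R^{-1}R'$, which has trace zero. Since $(M^{-1}DM)_{11}=\frac12\operatorname{tr}D+\frac i2(D_{21}-D_{12})$, we have $\Xi_{11}=\frac i2(\lambda\Delta_{21}-\Delta_{12}/\lambda)$. Multiplying by $\sqrt{z^2-1}=\sinh\lambda=1/\lambda'$ gives
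\[
\Phi=A+O\big(n^{-1}+|\varphi|^{-2n}\big)\ \text{ on }\Gamma_+,\qquad
A(z)=N+\frac i2\Big(\lambda\sinh\lambda\;\Delta_{21}-\frac{\sinh\lambda}\lambda\,\Delta_{12}\Big).
\]
The function $A$ is analytic in $U$, because its coefficients are even in $\lambda$.

Replacing $w(x)$ by $w(-x)$ gives a weight of the same form. It replaces $Y(z)$ by $(-1)^n\sigma_3Y(-z)\sigma_3$, and hence $\Phi(z)$ by $\Phi(-z)$. So on $\Gamma_-$, too, $\Phi$ agrees up to the same error with a function analytic on and inside $\Gamma_-$.

By \eqref{phi}, $|\varphi|^{-2n}\le(1+|\Im z|)^{-2n}$, so the errors integrate to $O(1/n)$. The integrals along the common side of $\Gamma_+$ and $\Gamma_-$ cancel, and only $\Gamma_+$ encloses $1$. Thus the integral in \eqref{outside} equals
\[
A(1)+O(1/n)=N-\tfrac i2\Delta_{12}(1,1)+O(1/n),
\]
which proves the lemma.
\end{proof}

Inserting Lemma \ref{shift} into \eqref{edgeN} gives
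\[
\widehat K_n(u,v)=K_\Psi(-u,-v;4Na)-\frac{a(n+\kappa-N)}\pi\,\psi_2(-u,4Na)\psi_2(-v,4Na)+O(n^{-2}).
\]
Both $K_\Psi$ and $\psi_2$ are locally Lipschitz in their last argument. So $N=n+\kappa$ yields \eqref{edge1}, and $N=n$, with $a=s/(4n)$, yields \eqref{edge2}. Theorem \ref{main} is proved. \qed

\section{Necessity of the correction}\label{sec:example}

Take $\alpha=0$, $\beta=-\frac12$ and $h=1$, so that $\kappa=-\frac12$. The $p_j$ are normalized Chebyshev polynomials, and
\[
K_n(\cos\theta,\cos\theta)=\frac1{\pi\sin\theta}\Big(n-\frac12+\frac{\sin(2n-1)\theta}{2\sin\theta}\Big).
\]
Choose $t$ so that $s=\tau$ exactly. Then $s_*=\tau-\tau/(2n)$, and $\cos\theta=1-2a^2u$ gives $\theta=2a\sqrt u\,(1+O(a^2))$. Hence
\begin{align*}
\widehat K_n(u,u)&=\frac1{4\pi\sqrt u}\Big(s_*+\frac{\sin(s_*\sqrt u)}{\sqrt u}\Big)+O(n^{-2})\\
&=\frac1{4\pi\sqrt u}\Big(\tau+\frac{\sin(\tau\sqrt u)}{\sqrt u}\Big)-\frac{\tau\,(1+\cos(\tau\sqrt u))}{8\pi n\sqrt u}+O(n^{-2}).
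\end{align*}
The term of order $1/n$ does not vanish identically. So the error $O(n^{-2})+O(s-\tau)$ is impossible here, however the limiting kernel is defined. In this example $\psi_2(-u,s)=-i\sqrt2\,u^{-1/4}\cos(s\sqrt u/2)$, and the two lines agree with \eqref{edge1} and \eqref{edge2}.

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, Dover, New York, 1972.

\bibitem{CIK} T. Claeys, A. Its and I. Krasovsky, Emergence of a singularity for Toeplitz determinants and Painlev\'e V, \emph{Duke Math. J.} 160 (2011), 207--262.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, \emph{Comm. Pure Appl. Math.} 52 (1999), 1335--1425.

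\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.

\bibitem{D} Y. Domar, On the existence of a largest subharmonic minorant of a given function, \emph{Ark. Mat.} 3 (1957), 429--440.

\bibitem{ELW} B. Eichinger, M. Luki\'c and H. Woracek, Necessary and sufficient conditions for universality limits, arXiv:2409.18045.

\bibitem{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} 147 (1992), 395--430.

\bibitem{FL} P. J. Forrester and S.-H. Li, Rate of convergence at the hard edge for various P\'olya ensembles of positive definite matrices, arXiv:2008.01319.

\bibitem{GK} I. C. Gohberg and M. G. Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, \emph{Amer. Math. Soc. Transl.} (2) 14 (1960), 217--287.

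\bibitem{J} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem{KMVV} A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, \emph{Adv. Math.} 188 (2004), 337--398.

\bibitem{KV} A. B. J. Kuijlaars and M. Vanlessen, Universality for eigenvalue correlations from the modified Jacobi unitary ensemble, \emph{Int. Math. Res. Not.} 2002, 1575--1600.

\bibitem{L} D. S. Lubinsky, A new approach to universality limits involving orthogonal polynomials, \emph{Ann. of Math.} 170 (2009), 915--939.

\bibitem{MSZ} L. Molag, G. L. F. Silva and L. Zhang, Conditional thinning and multiplicative statistics of Laguerre-type orthogonal polynomial ensembles, arXiv:2602.18113.

\bibitem{P} M. Piorkowski, Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

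\bibitem{TWZ} T. Tradler, S. O. Wilson and M. Zeinalian, One more proof of the index formula for block Toeplitz operators, \emph{J. Operator Theory} 76 (2016), 171--174.

\bibitem{XZ0} S.-X. Xu and Y.-Q. Zhao, Critical edge behavior in the modified Jacobi ensemble and the Painlev\'e V transcendents, \emph{J. Math. Phys.} 54 (2013), 083304.

\bibitem{XZ} S.-X. Xu and Y.-Q. Zhao, Critical edge behavior in the modified Jacobi ensemble and Painlev\'e equations, \emph{Nonlinearity} 28 (2015), 1633--1674; arXiv:1404.5105.

\bibitem{ZXZ} Z.-Y. Zeng, S.-X. Xu and Y.-Q. Zhao, Painlev\'e III asymptotics of Hankel determinants for a perturbed Jacobi weight, arXiv:1412.8586.

\bibitem{Z} X. Zhou, The Riemann--Hilbert problem and inverse scattering, \emph{SIAM J. Math. Anal.} 20 (1989), 966--986.

\end{thebibliography}
\end{document}
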